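\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Tm}{\mathcal{T}}
\newcommand{\Eb}{\overline{\mathcal{E}}}
\newcommand{\Sb}{\overline{\mathcal{S}}}
\newcommand{\Ps}{\mathcal{P}_s}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ax}[1]{\textup{\textbf{(#1)}}}
\newcommand{\PiE}{\ax{$\Pi$E}}

\title{Exact Completion in Predicative Algebraic Set Theory:\\ A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The purpose of this paper is to give a simpler proof of the exact completion theorem of van den Berg and Moerdijk \cite{BM1}, together with the stability results that accompany it.

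Algebraic Set Theory, which goes back to Joyal and Moerdijk \cite{JM95}, studies set theories by means of a category $\E$ of ``classes'' and a collection $\Sm$ of maps whose fibres count as ``sets''. To build a model of set theory inside such a pair, or to sheafify, one wants quotients of bounded equivalence relations. The pairs that come from syntax or from realisability are not expected to have them. The remedy found in \cite{BM1}, and used in \cite{BM2,BM4}, has two parts:
\begin{itemize}
\item[(i)] These quotients can be adjoined universally, without changing the morphisms, subobjects or logic of the old objects.
\item[(ii)] The completed pair inherits the further axioms needed to model \textbf{IZF} and \textbf{CZF}, in particular Fullness and the existence of W-types.
\end{itemize}
We construct the same completion, and simplify the proofs of both parts.

For (i), the axioms for small maps are verified twice in \cite{BM1}: once in passing from display maps to small maps, and once in the completion. Each time, covering squares are constructed axiom by axiom. We define smallness by a condition on fibres, which makes pullback stability, descent and quotients immediate. The three substantial axioms then follow from a single lifting lemma (Lemma~\ref{lift}), and display maps need no separate treatment.

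For (ii), the hard case is that of W-types. In \cite{BM1} a new W-type is obtained as a subquotient of an old one. This requires collection spans to choose representatives, transitive closures to define partial solutions, and ``bisimulation tests'' to obtain a bounded equivalence relation. We use none of these. We write down an algebra whose structure map is monic and take its least subalgebra. Both the existence of this subalgebra and its initiality come from one short fixed point lemma (Lemma~\ref{fix}).

One statement needs a correction. According to \cite[Section 6.3]{BM1}, the existence of power classes is inherited from an arbitrary class of display maps. This is false (Example~\ref{counter}). We prove it for all classes of small maps, and for all classes of display maps that are representable or closed under quotients. The other stability theorems for the completion, and (i) itself, are proved with their original hypotheses.

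Several of our ingredients have appeared elsewhere. Reasoning locally about fibres is Kripke--Joyal semantics, in the spirit of \cite{Shulman}. Related classes of maps occur in \cite{JM94} and, as locally small maps, in \cite{AGLW}. The construction of power classes as quotients comes from \cite{JM95,BM1}, and the idea of pushing forward a generic multi-valued section from \cite{BM1}. Lemmas~\ref{fix} and~\ref{least} adapt Aczel's proof of the class inductive definition theorem \cite{AR}. Coding trees by their paths is a familiar way to obtain W-types in a topos \cite{MP}, and it is combined with inductive definitions in \cite{NID}. Well-founded objects serve as stages for initial algebras in \cite{PS,Berg26}. For W-types in other exact completions, see \cite{Berg05,Emm}.

The contents of this paper are as follows. Section 2 fixes the definitions, Section 3 proves (i), and Section 4 proves (ii). Apart from elementary categorical logic, the only result we import is the existence of the ordinary exact completion of a positive regular category (Theorem~\ref{exreg}).

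\part*{The categorical setting}

A \emph{positive Heyting category} is a regular category with disjoint and stable finite sums, in which pulling back subobjects along any map $f$ has a right adjoint $\forall_f$. We use its internal first-order logic freely. Regular epimorphisms are called \emph{covers}. For maps $Y\to X$ and $x\colon I\to X$, we write $Y_x$ or $Y_I$ for the \emph{fibre} $I\times_X Y$, regarded as an object over $I$.

\section{Categories with small maps}

\subsection{Small maps and display maps}

A map $B\to A$ \emph{covers} a map $Y\to X$ if the two form a commutative square in which $A\to X$ and $B\to A\times_X Y$ are covers. Given a class of maps $\Sm$, a subobject is \emph{bounded} if its inclusion lies in $\Sm$. We number the axioms as in \cite{BM1}.
\begin{description}
\item[(A1)] $\Sm$ is stable under pullback.
\item[(A2)] A map lies in $\Sm$ if its pullback along some cover does.
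\item[(A3)] If $f,g\in\Sm$, then $f+g\in\Sm$.
\item[(A4)] $\Sm$ contains $0\to1$, $1\to1$ and $1+1\to1$.
\item[(A5)] If $f,g\in\Sm$ are composable, then $gf\in\Sm$.
\item[(A6)] If $ge\in\Sm$ and $e$ is a cover, then $g\in\Sm$.
\item[(A7)] (Collection) If $f\colon Y\to X$ is in $\Sm$ and $Z\to Y$ is a cover, then some $B\to A$ in $\Sm$ covers $f$ in such a way that $B\to Y$ factors through $Z$.
\item[(A8)] For $f\in\Sm$, the operation $\forall_f$ preserves bounded subobjects.
\item[(A9)] Every diagonal $X\to X\times X$ lies in $\Sm$.
\item[(A10)] Axiom \ax{A6} holds when $g$ is monic.
\end{description}

\begin{defi}
A class $\Sm$ in a positive Heyting category $\E$ is a class of \emph{small maps} if it satisfies \ax{A1--9}. It is a class of \emph{display maps} if it satisfies \ax{A1}, \ax{A3--5} and \ax{A7--10}. A \emph{morphism} between such pairs $(\E,\Sm)$ is a functor preserving the positive Heyting structure and the distinguished maps. A category with small maps is \emph{exact} if every bounded equivalence relation is the kernel pair of a cover.
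\end{defi}

Small maps are display maps, and by \ax{A2} and \ax{A6} a map covered by a small map is small. Display maps satisfy \emph{cancellation}: if $Z\xrightarrow{f}Y\xrightarrow{g}X$ and $gf\in\Sm$, then $f\in\Sm$. Indeed, $f$ factors as $Z\to Z\times_XY\to Y$, a pullback of the diagonal of $Y$ followed by a pullback of $gf$.

\subsection{Additional axioms}

The following conditions on a class of display maps are needed only in Section~4. A map $\pi\colon E\to U$ in $\Sm$ is a \emph{representation} if every map in $\Sm$ is covered by a pullback of $\pi$, and $\Sm$ is \emph{representable} if there is one. A family $R\subseteq X\times Z$ is \emph{displayed} if $R\to Z$ is in $\Sm$. A \emph{multi-valued section} (\emph{mvs}) of $B\to A$ is a subobject $P\subseteq B$ such that $P\to A$ is a cover. It is \emph{displayed} if $P\to A$ is in $\Sm$.
\begin{description}
\item[(M)] Every monomorphism lies in $\Sm$.
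\item[(PE)] Every $X$ has a \emph{power class} $\Ps X$: there is a displayed family ${\in}\subseteq X\times\Ps X$ of which every displayed family $R\subseteq X\times Z$ is the pullback along a unique map $Z\to\Ps X$.
\item[(PS)] \ax{PE} holds, and for $Y\to X$ in $\Sm$ the projection to $X$ from
\[ \Ps^X(Y)=\{(x,\alpha)\in X\times\Ps Y:\alpha\subseteq Y_x\} \]
is in $\Sm$.
\item[($\Pi$E)] Every map in $\Sm$ is exponentiable.
\item[(WE)] For $f\colon Y\to X$ in $\Sm$, the functor $P_f(M)=\sum_{x\in X}M^{Y_x}$ has an initial algebra that remains initial in every slice (an \emph{indexed W-type}).
\item[(NE)] There is a natural numbers object $N$.
\item[(NS)] \ax{NE} holds and $N\to1$ is in $\Sm$.
\item[(F)] For maps $B\to A\to X$ in $\Sm$, there are a cover $X'\to X$, a map $K\to X'$ in $\Sm$, and a displayed \emph{mvs} $P$ of $B_K\to A_K$ that is \emph{generic}: for any $T\to X'$ and any displayed \emph{mvs} $Q$ of $B_T\to A_T$, there are a cover $T'\to T$ and a map $T'\to K$ over $X'$ with $P_{T'}\subseteq Q_{T'}$.
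\end{description}
The object $\Ps^X(Y)$ is the power class of $Y$ in $\E/X$, so \ax{PE} holds in all slices if it holds in $\E$. It also implies \PiE: in each slice, a displayed object $A$ has exponentials $M^A=\{\alpha\in\Ps(A\times M):\forall a\,\exists!v\,(a,v)\in\alpha\}$, as in \cite{AW}.

\part*{Exact completion}

From now on $(\E,\Sm)$ is a category with display maps. ``Display map'' means a member of $\Sm$, and ``small map'' refers to the class $\Sb$ defined below.

\section{Existence of the completion}

This section proves the following theorem. For a class of small maps it is \cite[Theorem 5.2]{BM1}.

\begin{theo}\label{main}
There are an exact category with small maps $(\Eb,\Sb)$ and a morphism $\y\colon(\E,\Sm)\to(\Eb,\Sb)$ such that:
\begin{enumerate}
\item $\y$ is full and faithful;
\item every object of $\Eb$ is covered by an object $\y A$;
\item $\y$ is bijective on subobjects;
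\item a map lies in $\Sb$ iff it is covered by $\y f$ for some $f\in\Sm$;
\item for every exact category with small maps $(\K,\Tm)$, composition with $\y$ is an equivalence from the category of morphisms $(\Eb,\Sb)\to(\K,\Tm)$ to the category of morphisms $(\E,\Sm)\to(\K,\Tm)$.
\end{enumerate}
\end{theo}

Like \cite{BM1}, we start from a standard result in which small maps play no part.

\begin{theo}[\cite{CV,LV}]\label{exreg}
Every positive regular category $\mathcal{C}$ has a full and faithful functor to a pretopos $\mathcal{C}_{ex/reg}$ which preserves finite limits, covers and finite sums, and such that every object is covered by one in its image. Any functor from $\mathcal{C}$ to a pretopos preserving this structure extends, up to isomorphism, to a functor on $\mathcal{C}_{ex/reg}$ preserving the same structure.
\end{theo}

Put $\F=\E_{ex/reg}$, and regard $\E$ as a full subcategory of $\F$.

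\begin{lemm}\label{heyting}
$\E$ is closed under subobjects in $\F$. The category $\F$ is Heyting, and so is the inclusion.
\end{lemm}
\begin{proof}
A subobject of $A\in\E$ is covered by some $B\in\E$. So it is the image of a map $B\to A$, and this image can be formed in $\E$.

Given $f\colon Y\to X$ and $C\subseteq Y$ in $\F$, choose covers $p\colon A\to X$ and $q\colon B\to Y$ with $A,B\in\E$. Since $A\times_XB\subseteq A\times B$ and $q^*C\subseteq B$ lie in $\E$, we can form there
\begin{equation}\label{forall}
C'=\{a\in A:\forall b\in B\,(pa=fqb\to qb\in C)\}.
\end{equation}
It is saturated for the kernel pair of $p$, so it is the pullback of its image $C''\subseteq X$. For $D\subseteq X$ we have $D\subseteq C''$ iff $p^*D\subseteq C'$ iff $f^*D\subseteq C$, the last because $A\times_XB$ covers $Y$. Thus $C''=\forall_fC$. When $f$ is in $\E$, we may take $p$ and $q$ to be identities.
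\end{proof}

We call the objects of $\E$ \emph{stages}. A \emph{set} over a stage $I$ is a display map $A\to I$. A statement about data over $I$ holds \emph{locally} if it holds after pulling back along a cover of stages $J\to I$. Sets and covers are stable under pullback, and covers compose, so we may make finitely many such changes of stage in a proof, and we do so without changing notation. Note that any $x\colon I\to X$ lifts locally along any cover $X'\to X$ in $\F$: take a stage covering $I\times_XX'$.

\begin{defi}
A map $Y\to X$ in $\F$ is \emph{small} if, for every stage $I$ and every $x\colon I\to X$, the fibre $Y_x$ is locally covered by a set. The class of small maps is denoted by $\Sb$.
\end{defi}

\begin{lemm}\label{covered}
A map $f\colon Y\to X$ is small iff it is covered by a display map.
\end{lemm}
\begin{proof}
If $f$ is small, apply the definition to a cover $x\colon I\to X$. Conversely, if a display map $B\to J$ covers $f$, then any $x$ lifts locally to $J$, and the fibre of $B$ at the lift is a set covering $Y_x$.
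\end{proof}

The next lemma contains our only use of Collection in $\E$.

\begin{lemm}[Lifting]\label{lift}
Let $Y\to X$ be small, let $x\colon I\to X$ be a map from a stage, and let $Z\to Y_x$ be a cover. Then locally there are a set $A$ and a map $A\to Z$ over $I$ whose composite to $Y_x$ is a cover.
\end{lemm}
\begin{proof}
Locally a set $A_0$ covers $Y_x$. Choose a stage $B$ covering $A_0\times_{Y_x}Z$. Then $B\to A_0$ is a cover in $\E$, so by \ax{A7} there is locally a set $A$ that covers $A_0$ through $B$. Take $A\to B\to Z$.
\end{proof}

\begin{prop}\label{axioms}
$\Sb$ satisfies \ax{A1--8} in $\F$.
\end{prop}
\begin{proof}
The fibres of a pullback of $f$ are fibres of $f$, which gives \ax{A1}. If the pullback is along a cover, then conversely every fibre of $f$ is locally a fibre of the pullback, which gives \ax{A2}. A set covering an object covers all its quotients, which gives \ax{A6}. Axioms \ax{A3} and \ax{A4} follow from Lemma~\ref{covered}, because $f+g$ covers $f'+g'$ when $f$ covers $f'$ and $g$ covers $g'$. Axiom \ax{A7} is Lemma~\ref{lift} for a cover $x\colon I\to X$.

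We prove \ax{A5} and \ax{A8} together. Let $Z\xrightarrow{g}Y\xrightarrow{f}X$ be small maps and $x\colon I\to X$. Choose a display map $B\to J$ covering $g$. By Lemma~\ref{lift}, applied to $J_x\to Y_x$, there is locally a set $A$ that covers $Y_x$ through $J_x$. Then $B_A\to A$ is a display map, so $B_A$ is a set, and we have covers
\[ B_A\longrightarrow Z_A\longrightarrow Z_x. \]
This proves \ax{A5}. If $g$ is monic, then $Z_A\subseteq A$ is the image of $B_A\to A$, so its inclusion is a display map by \ax{A10}. As $A$ covers $Y_x$, the fibre of $\forall_fZ$ at $x$ is $\forall_{A\to I}Z_A$. This is a set by \ax{A8} in $\E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Eb$ be the full subcategory of $\F$ on the objects with a small diagonal. It contains $\E$, and $\y$ is the inclusion. The diagonal of a subobject of $X$ is a pullback of $\Delta_X$. The diagonal of $X\times Y$ is a composite of pullbacks of $\Delta_X$ and $\Delta_Y$. The diagonal of $X+Y$ is the sum of $\Delta_X$, $\Delta_Y$ and two pullbacks of $0\to1$. So $\Eb$ is closed under subobjects, finite limits and finite sums, and inherits the positive Heyting structure of $\F$.

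Axioms \ax{A1--8} restrict to $\Eb$, since the witnesses we gave for \ax{A7} lie in $\E$, and \ax{A9} holds by definition. Let $R\subseteq X\times X$ be a bounded equivalence relation in $\Eb$, with quotient $Q$ in $\F$. Then $R$ is the pullback of $\Delta_Q$ along the cover $X\times X\to Q\times Q$, so $Q\in\Eb$ by \ax{A2}. Hence $(\Eb,\Sb)$ is exact. Items 1--4 are contained in Theorem~\ref{exreg} and Lemmas~\ref{heyting} and~\ref{covered}.

For item 5, present each $X\in\Eb$ by a cover $p\colon A\to X$ from a stage, with kernel pair $R$. The inclusion $R\subseteq A\times A$ lies in $\E$ and is small. Given a morphism $G\colon(\E,\Sm)\to(\K,\Tm)$, extend it to $G\colon\F\to\K_{ex/reg}$. By Lemma~\ref{covered}, $G$ sends small maps to maps covered by members of $\Tm$. In particular $GR$ is a bounded equivalence relation in $\K$, so its quotient $GX$ lies in $\K$, up to isomorphism. Thus $G$ restricts to a functor $\Eb\to\K$ preserving finite limits, covers, finite sums and small maps. It preserves universal quantifiers because these are images of subobjects of the form (\ref{forall}), a description valid in any Heyting category.

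Finally, let $H,H'\colon\Eb\to\K$ be morphisms and $\theta\colon H\y\to H'\y$ a natural transformation. Both functors preserve the coequaliser $R\rightrightarrows A\to X$, so there is a unique $\theta_X$ with $\theta_X\circ Hp=H'p\circ\theta_A$. Any map $x\colon I\to X$ from a stage lifts locally along $p$, whence $\theta_X\circ Hx=H'x\circ\theta_I$. Applied to identities, this shows that we have extended $\theta$. Applied to $fp$ for $f\colon X\to Y$, it shows that the extension is natural.
\end{proof}

\begin{rema}
In \cite{BM1}, a class of display maps is first enlarged to the class $\Sm^{\rm cov}$ of maps in $\E$ covered by display maps, and then completed. By Lemma~\ref{covered}, $\Sm^{\rm cov}$ is the restriction of $\Sb$ to $\E$. It is therefore a class of small maps, and it gives the same completion as $\Sm$.
\end{rema}

\section{Stability of the additional axioms}

The next theorem collects the stability results for the completion from \cite[Section 6]{BM1}, with the necessary correction in item 3.

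\begin{theo}\label{stable}
Let $(\E,\Sm)$ be a category with display maps.
\begin{enumerate}
\item $\Sm$ is representable iff $\Sb$ is, and a display map represents $\Sm$ iff it represents $\Sb$.
\item Each of \ax{M}, \ax{PS} and \ax{F} passes from $\Sm$ to $\Sb$.
\item If $\Sm$ satisfies \ax{PE} and \ax{A6}, then $\Sb$ satisfies \ax{PE} and $\y$ preserves power classes.
\item If $\Sm$ is representable and satisfies \PiE, then $\Sb$ satisfies \ax{PE} and \PiE, and each of \ax{WE}, \ax{NE} and \ax{NS} passes from $\Sm$ to $\Sb$.
\end{enumerate}
\end{theo}

We treat the axioms in turn. The following observation will be used twice.

\begin{lemm}\label{bounded}
If $A$ is a set over $I$ and the inclusion $C\subseteq A$ is small, then locally it is a display map.
\end{lemm}
\begin{proof}
The map $C\to I$ is small, so locally a set $B$ covers $C$. By cancellation $B\to A$ is a display map. Now apply \ax{A10}.
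\end{proof}

\subsection{Representability and separation}

As in Lemma~\ref{covered}, a small map $\pi\colon E\to U$ represents $\Sb$ iff every fibre of a small map is locally covered by some $E_u$. It is equivalent to ask this of every set, and for a display map $\pi$ that says that $\pi$ represents $\Sm$. Moreover, if $\pi$ represents $\Sb$, then so does any display map covering $\pi$, as its fibres locally cover those of $\pi$. This proves item 1.

The fibres of a monomorphism are subobjects of stages, so \ax{M} is inherited.

\subsection{Power types and function types}

\begin{prop}\label{power}
Under the hypotheses of item 3 or of item 4, $\Sb$ satisfies \ax{PE}, and hence \PiE. In the first case $\y$ preserves power classes.
\end{prop}
\begin{proof}
Let $X\in\Eb$ be covered by a stage $X_0$. By Lemma~\ref{lift}, any small family $C\subseteq X\times I$ over a stage is locally the image of a set $B$ under a map $B\to X_0\to X$. In the first case we may replace $B$ by its image in $X_0\times I$, which is classified by a map to $P=\Ps X_0$. In the second we may take $B=E_u$, so that $B\to X_0$ is classified by a map to $P=\sum_{u\in U}X_0^{E_u}$.

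In both cases $P$ is formed in $\E$ and carries a generic set with a map to $X_0$. Its image $L\subseteq X\times P$ is a small family, and every small family over a stage is locally of the form $L_p$.

Put $p\sim p'$ iff $L_p=L_{p'}$. This says that $\forall x\in L_p\,\exists x'\in L_{p'}\,(x=x')$ and vice versa, so it is a bounded equivalence relation. Let $Q$ be its quotient. As $L$ is saturated, it descends to a family $L'\subseteq X\times Q$, which is small by \ax{A2}. For any small family $C\subseteq X\times Z$, consider the relation $C_z=L'_\alpha$ between $z\in Z$ and $\alpha\in Q$. It is total, as we see on a stage covering $Z$, and single-valued by the definition of $\sim$. So it is the graph of the unique map classifying $C$, and $Q=\Ps X$. In the first case, if $X=X_0$, then $\sim$ is equality and $Q=P$.
\end{proof}

\begin{prop}
\ax{PS} passes from $\Sm$ to $\Sb$.
\end{prop}
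\begin{proof}
First, \ax{PS} implies \ax{A6}. Let $B\to I$ be a display map and $B\to Q$ a cover over $I$, in $\E$. By cancellation $B\to Q$ is a display map, and its fibres define a monomorphism $Q\to\Ps^I(B)$. This is the image of $B\to\Ps^I(B)$, so it is a display map by cancellation and \ax{A10}. By \ax{PS} and \ax{A5}, so is $Q\to I$.

Hence $\Sb$ satisfies \ax{PE}. Let $Y\to X$ be small and $x\colon I\to X$. Locally a set $A$ covers $Y_x$, and direct image maps the set $\Ps^I(A)$ to the fibre $\Ps^I(Y_x)$ of $\Ps^X(Y)$. This map is a cover: at any stage, a small subobject of $Y_x$ is the image of its preimage in $A$, and that preimage is locally displayed by Lemma~\ref{bounded}.
\end{proof}

\begin{exam}\label{counter}
Axiom \ax{A6} cannot be omitted from item 3. Let $\E$ be the full subcategory of $\mathbf{Set}^{\to}$ on the objects $X=(X_0\to X_1)$ with $X_1$ finite. It is closed under finite limits, finite sums, subobjects and quotients, so it is a Heyting pretopos. Let $\Sm$ consist of the maps $f\colon Y\to X$ such that $Y_0\to Y_1$ is injective on each fibre of $f_0$.

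Axioms \ax{A1} and \ax{A3--5} are clear, and \ax{A8--10} hold because all monomorphisms lie in $\Sm$. For \ax{A7}, given a cover $Z\to Y$, choose a section $s$ of $Z_0\to Y_0$. Then $(s(Y_0)\to Z_1)$ still covers $Y$, and its map to $X$ is in $\Sm$. Also \ax{PE} holds: $\Ps X$ is the part of the power object of $X$ in $\mathbf{Set}^{\to}$ that has all subsets of $X_1$ at level 1, and the subobjects $(\alpha_0\to\alpha_1)$ with $\alpha_0\to\alpha_1$ injective at level 0.

Here $\Eb\simeq\E$. If $f$ is covered by a display map $B\to A$, then the fibres of $f_0$ have at most $|B_1|$ elements. But $X=(\mathbb{N}\to1)$ has the subobjects $(n\to1)$ for all $n\geq1$, and these are small, being covered by the identities $(n\to n)$. No small family contains them all, so $X$ has no power class for $\Sb$.

The argument in \cite[Section 6.3]{BM1} breaks down where it replaces a display map $V\to J$ by the image of $V$ in $X\times J$. Axiom \ax{A10} makes this image bounded, but not displayed over $J$. The completeness theorems of \cite{BM1} use only classes of small maps, and are not affected.
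\end{exam}

\subsection{Inductive types}

The four lemmas below hold in any category with small maps satisfying \ax{PE}, and we argue in its internal logic. Elements of power classes are called \emph{small subsets}. By \ax{A1--6} they include $\emptyset$ and singletons, and are closed under images, finite unions and unions indexed by small objects. By \ax{A6} and \ax{A7}, Collection holds in its usual form: if $A$ is small and $\forall a\in A\,\exists z\,\varphi(a,z)$, then there is a small subset $\beta$ with $\forall a\in A\,\exists z\in\beta\,\varphi$ and $\forall z\in\beta\,\exists a\in A\,\varphi$.

\begin{lemm}[Fixed points]\label{fix}
For every $\Phi\subseteq\Ps Z\times Z$ there is a subobject $G\subseteq Z$ with
\[ z\in G\iff\exists\alpha\in\Ps Z\,\bigl(\alpha\subseteq G\wedge\Phi(\alpha,z)\bigr). \]
\end{lemm}
\begin{proof}
Call a small subset $\beta$ \emph{supported} if for each $z\in\beta$ there is a small $\alpha\subseteq\beta$ with $\Phi(\alpha,z)$. Let $G$ be the union of all supported subsets. The forward implication is clear. Conversely, suppose $\alpha\subseteq G$ and $\Phi(\alpha,z)$. By Collection, $\alpha$ is contained in the union $\beta$ of a small family of supported subsets. Then $\beta\cup\{z\}$ is supported, so $z\in G$.
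\end{proof}

Fix a small map $f\colon Y\to X$. By an algebra we mean an algebra for $P_f$. The following criterion is part of \cite[Theorem 6.13]{BM1}, where it is proved using transitive closures.

\begin{lemm}\label{rec}
An algebra $(W,\sigma)$ with $\sigma$ monic and without proper subalgebras is an indexed W-type for $f$.
\end{lemm}
\begin{proof}
Let $(M,m)$ be an algebra. Apply Lemma~\ref{fix} to $W\times M$, where $\Phi$ relates $\{(ty,ky):y\in Y_x\}$ to $(\sigma(x,t),m(x,k))$ for all $x\in X$, $t\colon Y_x\to W$ and $k\colon Y_x\to M$. Since $\sigma$ is monic, the resulting relation satisfies
\[ G(\sigma(x,t),v)\iff\exists k\,\bigl(v=m(x,k)\wedge\forall y\in Y_x\,G(ty,ky)\bigr). \]
So $\{w:\exists!v\,G(w,v)\}$ is a subalgebra, hence all of $W$, and $G$ is the graph of a homomorphism. It is the only one, because the equaliser of two homomorphisms is a subalgebra.

The hypotheses persist in the slice over any $I$, since a subalgebra $T\subseteq I\times W$ there gives the subalgebra $\{w:\forall i\,(i,w)\in T\}$ of $W$. So $W$ is initial in every slice.
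\end{proof}

It now suffices to find some algebra with a monic structure map, and a least subalgebra in it.

\begin{lemm}\label{monic}
If there is an object $N$ with a monomorphism $1+N\to N$, then there is an algebra with a monic structure map.
\end{lemm}
\begin{proof}
Write $0$ and $n\mapsto n+1$ for the two components of the monomorphism. Let $L=\Ps(N\times(X+Y))$. For $c\in X+Y$ and $l\in L$ put
\[ c\cdot l=\{(0,c)\}\cup\{(n+1,d):(n,d)\in l\}. \]
This is the operation of prefixing a letter to a word, and $c\cdot l$ determines $c$ and $l$. For $x\in X$ and $t\colon Y_x\to\Ps L$ put
\[ \sigma(x,t)=\{x\cdot\emptyset\}\cup\{y\cdot l:y\in Y_x,\ l\in ty\}\in\Ps L. \]
Then $x$ is the only element of $X$ with $x\cdot\emptyset\in\sigma(x,t)$, and $ty=\{l:y\cdot l\in\sigma(x,t)\}$. So $\sigma$ is monic.
\end{proof}

\begin{defi}
A \emph{scale} is an object $O$ with a binary relation $<$ such that:
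\begin{itemize}
\item[(a)] if $T\subseteq O$ and $\forall s\,((\forall r<s\;\,r\in T)\to s\in T)$, then $T=O$;
\item[(b)] for every small subset $\alpha$ of $O$ there is an $s$ with $r<s$ for all $r\in\alpha$.
\end{itemize}
\end{defi}

\begin{lemm}\label{least}
If there is a scale, then every algebra $(Z,\sigma)$ has a least subalgebra.
\end{lemm}
\begin{proof}
Apply Lemma~\ref{fix} to $O\times Z$, with $\Phi(\alpha,(s,z))$ the following statement: all first coordinates in $\alpha$ are $<s$, and $z=\sigma(x,t)$ for some $(x,t)$ such that every $ty$ is a second coordinate in $\alpha$. Let $W=\{z:\exists s\,G(s,z)\}$.

Given $t\colon Y_x\to W$, Collection provides a small $\alpha\subseteq G$ having every $ty$ as a second coordinate. By (b), some $s$ lies above all first coordinates in $\alpha$. Then $G(s,\sigma(x,t))$ holds, so $W$ is a subalgebra. If $W'$ is any subalgebra, induction on $s$ as in (a) gives $\forall z\,(G(s,z)\to z\in W')$. Hence $W\subseteq W'$.
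\end{proof}

\begin{prop}
If $\Sm$ is representable and satisfies \PiE\ and \ax{WE}, then $\Sb$ satisfies \ax{WE}.
\end{prop}
\begin{proof}
By Proposition~\ref{power}, the lemmas apply to $\Eb$. Recall that an initial algebra has an invertible structure map and no proper subalgebras. The W-type in $\E$ of a sum inclusion $1\to1+1$ therefore gives an object $N\cong1+N$.

Let $(O,\sup)$ be the W-type in $\E$ of the representation $\pi$. Put $r<s$ iff $s=\sup(u,t)$ and $r=te$ for some $u$, $t$ and $e\in E_u$. Condition (a) holds in $\E$, as any such $T$ is a subalgebra. It holds in $\Eb$ because $\y$ is Heyting and bijective on subobjects. For (b), a small subobject of $O$ at a stage is locally the image of a map $t\colon E_u\to O$. This map lies in $\E$, and $\sup(u,t)$ is the required bound. So $O$ is a scale in $\Eb$.

For a small map $f$, take the least subalgebra of the algebra in Lemma~\ref{monic}. Its structure map is monic and it has no proper subalgebras. By Lemma~\ref{rec} it is an indexed W-type for $f$.
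\end{proof}

\subsection{Infinity}

Assume the hypotheses of item 4, and let $N$ be a natural numbers object in $\E$. The structure map $1+N\to N$ is invertible, and $N$ has no proper subobject closed under zero and successor. Both facts remain true in $\Eb$. By Lemma~\ref{rec}, applied to $1\to1+1$, the object $N$ is a natural numbers object in $\Eb$. So \ax{NE} is inherited, and \ax{NS} is inherited because display maps are small.

\subsection{Fullness}

The last proposition completes the proof of Theorem~\ref{stable}.

\begin{prop}
\ax{F} passes from $\Sm$ to $\Sb$.
\end{prop}
\begin{proof}
Let $Z\to Y\to X$ be small maps in $\Eb$, and choose a cover $I\to X$ from a stage. Locally there are a set $A$ covering $Y_I$ and, since $Z_A\to I$ is small, a set $B$ covering $Z_A$. By cancellation, $B\to A$ is a display map. By \ax{F} in $\E$, after passing to a further cover of $I$, there are a set $K$ over $I$ and a generic displayed \emph{mvs} $P$ of $B_K\to A_K$. Its image $P'\subseteq Z_K$ is an \emph{mvs} of $Z_K\to Y_K$. The map $P'\to K$ is small by \ax{A6}, so $P'\to Y_K$ is small by cancellation.

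To see that $P'$ is generic, let $T\to I$ be a map and $Q$ a small \emph{mvs} of $Z_T\to Y_T$. Passing to a cover, we may assume that $T$ is a stage. The preimage $Q'\subseteq B_T$ of $Q$ is an \emph{mvs} of $B_T\to A_T$, because $B$ covers $Z_A$. Its inclusion is small, by cancellation and \ax{A1}, so $Q'$ is locally displayed by Lemma~\ref{bounded}. Hence locally there is a map $k\colon T\to K$ over $I$ with $P_k\subseteq Q'$. Taking images gives $P'_k\subseteq Q$.
\end{proof}

\end{document}
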